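\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calM}{\mathcal M}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Decay on manifolds with conical ends]{Decay on manifolds with conical
ends via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41, 35L05, 34L25}

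\begin{abstract}
Let $\calM=\R\times\Omega$ be a warped product with two conical ends and a
compact cross section of dimension $d\ge1$. Schlag, Soffer and Staubach showed
that, at fixed angular momentum, the Schr\"odinger and wave evolutions on $\calM$
decay like $t^{-(d+1)/2}$ and $t^{-d/2}$. We give a short proof which covers all
dimensions and angular momenta at once, and which needs no expansion at zero
energy and no special functions. It rests on two observations:

\noindent (A) within a fraction of a wavelength from the neck, the maximum
principle controls a solution by its boundary values;

\noindent (B) conservation of flux makes the matching with the outgoing solutions
uniformly invertible.

\noindent The wave estimate with $W^{1,1}$ data is proved for
$\cos(t\sqrt{-\Delta_\calM})$. For $e^{\pm it\sqrt{-\Delta_\calM}}$ we show that
it is false as originally stated, and we prove it with the missing term restored.
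\end{abstract}

\maketitle

\section{Introduction}

\noindent In Euclidean space of dimension $d+1$, the explicit kernel of the
Schr\"odinger group gives
\begin{equation}\label{eq:free}
\|e^{it\Delta}f\|_\infty\les |t|^{-\frac{d+1}2}\|f\|_1,
\end{equation}
and free waves with regular, integrable data decay like $|t|^{-d/2}$. Whether
these rates survive a perturbation depends on the spectral measure near zero
energy. For $-\Delta+V$ this goes back to Jensen--Kato~\cite{JK} and
Journ\'e--Soffer--Sogge~\cite{JSS}. See Goldberg--Schlag~\cite{GS} for the line,
and \cite{Sch} for an overview. Potentials with inverse square tails, which arise
from separation of variables, are treated on the half-line by
Kostenko--Teschl--Toloza~\cite{KTT} through comparison with Bessel functions.

On a manifold the geodesic flow is a second source of difficulty. For
asymptotically conic manifolds of dimension at least three,
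Guillarmou--Hassell--Sikora~\cite{GHS} describe the spectral measure at low
energy by microlocal methods. In the absence of trapping this leads to the global
Strichartz estimates of Hassell--Zhang~\cite{HZ} and to the pointwise bounds of
Jia--Zhang~\cite{JZ}. The following manifolds, studied by Schlag, Soffer and
Staubach \cite{SSS1,SSS2}, always have trapped geodesics.

\begin{definition}\label{def:cones}
Let $\Omega$ be a closed Riemannian manifold of dimension $d\ge1$, and let $r$ be
a smooth positive function on $\R$. Equip $\calM=\R\times\Omega$ with the metric
$(1+r'(x)^2)\,dx^2+r(x)^2ds_\Omega^2$. Then $\calM$ has {\em conical ends} if, as
$|x|\to\infty$,
\[
r(x)=|x|(1+h(x)),\qquad h^{(k)}(x)=O(|x|^{-2-k})\quad\text{for all }k\ge0 .
\]
\end{definition}

Let $Y_n$ be the orthonormal eigenfunctions on $\Omega$, with
$-\Delta_\Omega Y_n=\mu_n^2Y_n$. We regard functions of $x$ also as functions of
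the arclength $\xi=\int_0^x\sqrt{1+r'(y)^2}\,dy$, and we write
\begin{equation}\label{eq:K}
\calK u(\xi):=\frac1\pi\int_0^1\frac{u(\xi-s)-u(\xi+s)}{s}\,ds
\end{equation}
for the local Hilbert transform in that variable.

\begin{theorem}\label{thm:main}
Let $\calM$ have conical ends, and let $d\ge1$ and $n\ge0$ be arbitrary. There is
a constant $C=C(n,\calM)$ such that, for all $t>0$ and all $f=f(x)$,
\begin{align}
\|e^{it\Delta_\calM}\,Y_nf\|_{L^\infty(\calM)}
&\le Ct^{-\frac{d+1}2}\|f\|_{L^1(\calM)},\label{eq:schr}\\
\|\cos(t\sqrt{-\Delta_\calM})\,Y_nf\|_{L^\infty(\calM)}
&\le Ct^{-\frac d2}\big(\|f\|_{L^1(\calM)}+\|f'\|_{L^1(\calM)}\big),
\label{eq:cos}\\
\|e^{\pm it\sqrt{-\Delta_\calM}}\,Y_nf\|_{L^\infty(\calM)}
&\le Ct^{-\frac d2}\big(\|f\|_{L^1(\calM)}+\|f'\|_{L^1(\calM)}+[f]\big),
\label{eq:half}
\end{align}
where $[f]:=\|r^{d/2}\calK(r^{d/2}f)\|_{L^\infty}$. Without the term $[f]$, the
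bound \eqref{eq:half} fails for every $\calM$, $n$, $t$ and $C$, even on
$C_c^\infty(\R)$.
\end{theorem}

This is Theorem~1.2 of \cite{SSS1}, with one necessary correction: there
\eqref{eq:half} is stated without $[f]$. (We refer throughout to the arXiv
versions of \cite{SSS1,SSS2}.) The obstruction is that the half-wave group on the
line contains the Hilbert transform, which does not map $W^{1,1}$ to $L^\infty$.
In \cite[Section~4]{SSS1} the spectral integral is extended to negative $\lambda$
with the factor $e^{\pm it\lambda}$ in place of $e^{\pm it|\lambda|}$. This
computes the cosine, so \eqref{eq:cos} is the estimate which that argument
addresses. The term $[f]$ is controlled by slightly more regularity, see
Remark~\ref{rem:extra}.

To our knowledge the only previous proof is the original one. It takes two
papers, \cite{SSS1} for $d=1$, $n=0$ and \cite{SSS2} for $d+n>1$. After a
reduction to an operator $\calH=-\partial_\xi^2+V$ on the line, the zero energy
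solutions are perturbed in the energy and the Jost solutions are compared with
Hankel functions. Matching the two gives expansions of the connection
coefficients and of the Wronskian, together with their derivatives. These contain
logarithms in the first paper and powers in the second. The oscillatory integrals
are then estimated region by region.

We keep the reduction to the line and the Jost solutions from \cite{SSS1}, but we
compute no asymptotics at zero energy. Upper bounds on each dyadic block of
frequencies $\lambda\sim\Lambda$ are enough. To get them, we cut the line at
$\pm R$, where $R$ is a small multiple of $1/\Lambda$. Outside $[-R,R]$ the
ordinary Volterra series converges uniformly. Inside, the inequality
$\calH r^{d/2}\ge0$ provides a maximum principle. The two regions are coupled by
a $2\times2$ linear system whose matrix has definite imaginary part, and so has a
bounded inverse. No distinction between resonant and nonresonant cases arises.

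The tools are classical. Matching a real symmetric interior matrix to outgoing
waves is the idea of the $R$-matrix method of Wigner and Eisenbud~\cite{WE}; here
the matching radius moves with the wavelength. For the maximum principle relative
to a positive supersolution, see \cite[Chapter~1]{PW}. The maximum principle
already appears in \cite{SSS2}, where it serves to exclude a resonance, and so
does the rescaling of $\xi$ by $\lambda$. The dyadic summation in
Section~\ref{sec:osc} is the usual way of deducing decay from symbol bounds on a
spectral measure, compare~\cite{HZ}. Apart from elementary analysis, the proof of
Theorem~\ref{thm:main} quotes only van der Corput's lemma and the eigenfunction
expansion for integrable potentials.

\section{The setup on the line}\label{sec:setup}

\noindent Write $\la\xi\ra=(1+\xi^2)^{1/2}$. From now on primes denote derivatives
in $\xi$. Since $d\xi/dx\asymp1$, this changes $\|f'\|_{L^1(\calM)}$ by a bounded
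factor only. The volume element is $r^d\,d\xi\,dv_\Omega$, and
$\Delta_\calM=r^{-d}\partial_\xi r^d\partial_\xi+r^{-2}\Delta_\Omega$. Put
\begin{equation}\label{eq:H}
w:=r^{\frac d2},\qquad V:=\frac{w''}{w}+\frac{\mu_n^2}{r^2},\qquad
\calH:=-\partial_\xi^2+V .
\end{equation}
The map $u\mapsto Y_nu/w$ is an isometry from $L^2(\R)$ into $L^2(\calM)$ which
intertwines $\calH$ and $-\Delta_\calM$. Hence, for bounded Borel functions $F$,
\begin{equation}\label{eq:reduce}
F(-\Delta_\calM)\,Y_nf=Y_n\,w^{-1}F(\calH)u,\qquad u:=wf .
\end{equation}
Since $wu=r^df$ and $\|r^df\|_\infty\le\|(r^df)'\|_1$, we also have
\begin{equation}\label{eq:norms}
\|wu\|_1\les\|f\|_{L^1(\calM)},\qquad
\|wu\|_\infty\les\|f\|_{L^1(\calM)}+\|f'\|_{L^1(\calM)} .
\end{equation}

\begin{lemma}\label{lem:hyp}
With $\alpha=d/2$,
\begin{equation}\label{eq:hyp}
|V^{(k)}(\xi)|\le C_k\la\xi\ra^{-2-k}\quad(k\ge0),\qquad
w\asymp\la\xi\ra^{\alpha},\qquad \calH w\ge0 .
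\end{equation}
\end{lemma}

\begin{proof}
Definition~\ref{def:cones} gives $r\asymp\la x\ra\asymp\la\xi\ra$ and
$|\partial_x^kr|\les\la x\ra^{1-k}$. As
$\partial_\xi=(1+(\partial_xr)^2)^{-1/2}\partial_x$, it follows that
$|\partial_\xi^kr|\les\la\xi\ra^{1-k}$. This proves the first two claims.
Finally, $\calH w=\mu_n^2r^{-2}w$.
\end{proof}

Until we return to $\calM$ in Section~\ref{sec:proof}, $V$ and $w$ may be any
smooth real functions satisfying \eqref{eq:hyp} with some $\alpha\ge0$. Implicit
constants may depend on them. With $q:=\calH w/w\ge0$ one has
\begin{equation}\label{eq:L}
\calH(wv)=w\,Lv,\qquad Lv:=-w^{-2}(w^2v')'+qv .
\end{equation}
Thus $\la\calH u,u\ra\ge\int w^2|(u/w)'|^2\,d\xi$ on $C_c^\infty(\R)$, and by
Fatou's lemma on the domain $H^2(\R)$. Since $w\notin L^2$, we conclude that
$\calH\ge0$ and $\ker\calH=\{0\}$.

We recall the scattering theory of a real potential $V\in L^1(\R)$ at energies
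$\lambda^2$ with $\lambda>0$, see \cite[Chapter~5]{Y} or \cite{DT}. The Jost
solutions of $\calH f=\lambda^2f$ are
$f_\pm(\xi,\lambda)=e^{\pm i\lambda\xi}m_\pm(\xi,\lambda)$, where
\begin{equation}\label{eq:volt}
m_+(\xi,\lambda)=1+\int_\xi^\infty\frac{e^{2i\lambda(\eta-\xi)}-1}{2i\lambda}\,
V(\eta)\,m_+(\eta,\lambda)\,d\eta
\end{equation}
and $m_-$ is defined by reflection. The Wronskian $W(g_1,g_2)=g_1g_2'-g_1'g_2$ of
two solutions is constant. Evaluating $W(\overline{f_\pm},f_\pm)$ at $\pm\infty$
gives the flux identity
\begin{equation}\label{eq:flux}
\Im\big(\overline{f_\pm}\,f_\pm'\big)=\pm\lambda .
\end{equation}
The transmission coefficient $T=2i\lambda/W(f_-,f_+)$ satisfies $|T|\le1$. The
distorted plane waves $\psi_\pm$ and the reflection coefficients $\rho_\pm$ are
given by
\begin{equation}\label{eq:psi}
\psi_\pm:=Tf_\pm=\overline{f_\mp}+\rho_\pm f_\mp .
\end{equation}
The eigenfunction expansion states that, for $F\in C_c((0,\infty))$, the operator
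$F(\sqrt\calH)$ has the kernel
\begin{equation}\label{eq:E}
\int_0^\infty F(\lambda)E(\lambda;\xi,\eta)\,d\lambda,\qquad
E(\lambda;\xi,\eta):=\frac1{2\pi}\sum_\pm\psi_\pm(\xi,\lambda)\,
\overline{\psi_\pm(\eta,\lambda)} .
\end{equation}
For $V=0$ the density is $E_0=\pi^{-1}\cos(\lambda(\xi-\eta))$.

\section{The scattering theory on a dyadic block}\label{sec:scat}

\noindent In this section we bound $E$ and all of its derivatives in $\lambda$.

\begin{definition}
We write $g=O_*(A)$ on a range of $\lambda$ if
$|(\lambda\partial_\lambda)^kg|\le C_kA$ there for every $k\ge0$, with $C_k$
independent of $\lambda$ and of the parameters $\Lambda,\xi,\eta$.
\end{definition}

By the Leibniz rule, $O_*(A_1)O_*(A_2)=O_*(A_1A_2)$. If a scalar or matrix
$g=O_*(1)$ has a uniformly bounded inverse, then $g^{-1}=O_*(1)$, because
$\partial_\lambda g^{-1}=-g^{-1}(\partial_\lambda g)g^{-1}$. Note also that
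$e^{i\lambda\xi}=O_*(1)$ as long as $\lambda|\xi|\les1$.

\subsection{The two ends and the neck}

\begin{lemma}\label{lem:ends}
Fix $c>0$. In the region $\pm\xi\ge0$, $\lambda\la\xi\ra\ge c$, both $m_\pm-1$
and $\lambda^{-1}m_\pm'$ are $O_*\big((\lambda\la\xi\ra)^{-1}\big)$.
\end{lemma}

\begin{proof}
It suffices to consider $m_+$. Iterate \eqref{eq:volt} and substitute
$\eta=\xi+s/\lambda$ in every integral. With $s_0=0$ and
$U(s):=\lambda^{-2}V(\xi+s/\lambda)$, this gives
\[
m_+-1=\sum_{j\ge1}\ \int\limits_{0<s_1<\dots<s_j}\ \prod_{l=1}^j
\frac{e^{2i(s_l-s_{l-1})}-1}{2i}\,U(s_l)\;ds_1\cdots ds_j .
\]
Now $\lambda$ and $\xi$ occur only in $U$. Let
$\mathcal D=(\lambda\partial_\lambda)^k(\lambda^{-1}\partial_\xi)^\ell$ with
$\ell\in\{0,1\}$. Since $s/\lambda\le\xi+s/\lambda$ and
$\lambda^{-1}\les\la\xi\ra$, the bounds \eqref{eq:hyp} imply
\[
|\mathcal DU(s)|\le C_k\lambda^{-2}\la\xi+s/\lambda\ra^{-2},\qquad\text{and}\qquad
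\int_0^\infty\lambda^{-2}\la\xi+s/\lambda\ra^{-2}\,ds\les(\lambda\la\xi\ra)^{-1}.
\]
Applying $\mathcal D$ to the $j$th product yields at most $j^{k+1}$ terms, and
the ordering of the $s_l$ gains a factor $1/j!$. Therefore
\[
|\mathcal D(m_+-1)|\le\sum_{j\ge1}\frac{j^{k+1}}{j!}
\Big(\frac{C_k'}{\lambda\la\xi\ra}\Big)^j\les(\lambda\la\xi\ra)^{-1}.\qedhere
\]
\end{proof}

For $\Lambda>0$ we set
\[
I_\Lambda:=[\Lambda/2,2\Lambda],\qquad R:=\delta/\Lambda,
\]
where the constant $\delta$ is fixed by the next lemma.

\begin{lemma}\label{lem:neck}
There is $\delta>0$ with the following property. For all $\Lambda>0$ and
$\lambda\in I_\Lambda$, the equation $\calH\phi=\lambda^2\phi$ has real solutions
$\phi_\pm$ with $\phi_\pm(\pm R)=1$ and $\phi_\pm(\mp R)=0$, and on $I_\Lambda$
\begin{equation}\label{eq:neck}
\phi_\pm(\xi)=O_*(\Lambda^\alpha w(\xi))\quad\text{for }|\xi|\le R,\qquad
R\phi_\pm'(\xi)=O_*(1)\quad\text{for }|\xi|=R .
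\end{equation}
\end{lemma}

\begin{proof}
The operator $L$ from \eqref{eq:L} obeys the maximum principle on $[-R,R]$: if
$Lv\le0$ and $v(\pm R)\le0$, then $v\le0$. Indeed, $w^2v'$ would be nondecreasing
on a component of $\{v>0\}$, which is impossible since $v$ vanishes at both of
its endpoints. As a barrier we use
\[
b(\xi):=\int_0^\xi\int_0^\eta\frac{w(s)^2}{w(\eta)^2}\,ds\,d\eta .
\]
Since $w(s)\les w(\eta)$ for $|s|\le|\eta|$, we have $0\le b\le C_0\xi^2$, and
hence $L(C_0R^2-b)\ge1$ on $[-R,R]$. Given a complex $v\in C^2[-R,R]$ and
$\theta\in\R$, compare $\Re(e^{i\theta}v)$ with
$\max_\pm|v(\pm R)|+(C_0R^2-b)\sup|Lv|$. This yields
\[
\sup|v|\le\max_\pm|v(\pm R)|+C_0R^2\sup|Lv| .
\]
Choose $\delta$ so that $16C_0\delta^2=\frac12$. If $\calH\phi=\lambda^2\phi$
with a \emph{complex} $\lambda$ in the disk $|\lambda|<4\Lambda$, then
$v=\phi/w$ solves $Lv=\lambda^2v$, and the last term can be absorbed. Thus
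\begin{equation}\label{eq:max}
|\phi(\xi)|\le2w(\xi)\max_\pm\frac{|\phi(\pm R)|}{w(\pm R)},\qquad|\xi|\le R .
\end{equation}
In particular, a solution vanishing at both endpoints is zero. Apply Cramer's
rule to the fundamental system with Cauchy data $(1,0)$ and $(0,1)$ at $\xi=0$,
which is entire in $\lambda$. It follows that $\phi_\pm$ exist, are holomorphic
in the disk, and are real for real $\lambda$.

By \eqref{eq:max}, $|\phi_\pm(\xi)|\les\min(1,\Lambda^\alpha w(\xi))$ for
$|\xi|\le R$. For $R/2\le|\xi|\le R$ the equation then gives
$|\phi_\pm''|\les R^{-2}$, so that $R|\phi_\pm'|\les1$ at $|\xi|=R$ by Taylor's
formula. These bounds hold throughout the disk, and Cauchy's estimates turn them
into~\eqref{eq:neck}.
\end{proof}

\subsection{The matching and the spectral density}

The next result is the main step. For $\alpha=d/2$ and any $\Lambda$, it says
that $\lambda^{-d/2}\psi_\pm/w$ obeys the same bounds as a spherical wave in
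$\R^{d+1}$.

\begin{proposition}\label{prop:match}
For all $\Lambda>0$ and $\xi\in\R$, each of $\psi_\pm(\xi,\lambda)$ can be
written on $I_\Lambda$ as
\begin{equation}\label{eq:match}
e^{i\lambda\xi}\,O_*(A)+e^{-i\lambda\xi}\,O_*(A),\qquad
A=\Lambda^\alpha w(\xi)\la\Lambda\xi\ra^{-\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
By reflection we need only treat $\psi_+$. On $I_\Lambda$ we have
$\lambda R\asymp1$, so Lemma~\ref{lem:ends} shows that $f_\pm(\pm R)$ and
$Rf_\pm'(\pm R)$ are $O_*(1)$. By \eqref{eq:flux} their product has modulus at
least $\lambda R$. Hence $|f_\pm(\pm R)|\asymp1$, and
\begin{equation}\label{eq:z}
z_\pm:=\pm\frac{Rf_\pm'(\pm R)}{f_\pm(\pm R)}=O_*(1),\qquad
\Im z_\pm=\frac{\lambda R}{|f_\pm(\pm R)|^2}\gtrsim1 .
\end{equation}
Consider the matrices
\[
Z:=\begin{pmatrix}z_+&0\\0&z_-\end{pmatrix},\qquad
B:=R\begin{pmatrix}\phi_+'(R)&\phi_-'(R)\\-\phi_+'(-R)&-\phi_-'(-R)\end{pmatrix}.
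\]
By Lemma~\ref{lem:neck}, $B$ is real and $O_*(1)$. It is symmetric, since both
off-diagonal entries equal $R\,W(\phi_+,\phi_-)$. Consequently, for every
$y\in\mathbb C^2$,
\[
|(Z-B)y|\,|y|\ge\Im\big(y^*(Z-B)y\big)=\Im(y^*Zy)\gtrsim|y|^2 .
\]
So $Z-B$ has a uniformly bounded inverse, and $(Z-B)^{-1}=O_*(1)$.

Now let $y$ be the vector with entries $y_\pm=\psi_+(\pm R)$. Then
$\psi_+=y_+\phi_++y_-\phi_-$, and the entries of $By$ are $\pm R\psi_+'(\pm R)$.
The relations $W(f_+,\psi_+)=0$ at $\xi=R$ and $W(f_-,\psi_+)=2i\lambda$ at
$\xi=-R$ therefore read
\[
(Z-B)y=\begin{pmatrix}0\\2i\lambda R/f_-(-R)\end{pmatrix}.
\]
Hence $y=O_*(1)$.

If $|\xi|\le R$, then \eqref{eq:neck} gives $\psi_+=O_*(\Lambda^\alpha w(\xi))$.
This is of the form \eqref{eq:match}, because $\la\Lambda\xi\ra\asymp1$ and
$e^{-i\lambda\xi}=O_*(1)$ there. If $|\xi|\ge R$, then $A\gtrsim1$. By
\eqref{eq:psi},
\[
T=\frac{y_+}{f_+(R)}=O_*(1),\qquad
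\rho_+=\frac{y_--\overline{f_-(-R)}}{f_-(-R)}=O_*(1),
\]
and \eqref{eq:match} follows from Lemma~\ref{lem:ends} and the formulas
\begin{equation}\label{eq:sides}
\psi_+=e^{i\lambda\xi}\,Tm_+\quad(\xi\ge0),\qquad
\psi_+=e^{i\lambda\xi}\,\overline{m_-}+e^{-i\lambda\xi}\rho_+m_-\quad(\xi\le0).
\end{equation}
\end{proof}

In what follows, $\sum_p$ is a sum of four terms, one for each choice of signs in
$p=\pm\xi\pm\eta$. We shall often use the inequality
$\la s_1+s_2\ra\les\la s_1\ra\la s_2\ra$.

\begin{corollary}\label{cor:E}
For all $\xi,\eta\in\R$ we have, on $I_\Lambda$,
\begin{align}
E&=w(\xi)w(\eta)\sum_pe^{i\lambda p}\,
O_*\big(\Lambda^{2\alpha}\la\Lambda p\ra^{-\alpha}\big)&&\text{if }\Lambda>0,
\label{eq:Eall}\\
E-E_0&=\sum_pe^{i\lambda p}\,O_*(\Lambda^{-1})&&\text{if }\Lambda\ge1.
\label{eq:Ehigh}
\end{align}
\end{corollary}

\begin{proof}
For \eqref{eq:Eall}, insert \eqref{eq:match} into \eqref{eq:E} and use
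$\la\Lambda p\ra\les\la\Lambda\xi\ra\la\Lambda\eta\ra$. For $\lambda\ge\frac12$,
Lemma~\ref{lem:ends} applies on all of $\pm\xi\ge0$. Computing Wronskians at
$\xi=0$, we find
\[
\frac1T=\frac{W(f_-,f_+)}{2i\lambda}=1+O_*(\lambda^{-1}),\qquad
\frac{\rho_+}T=\frac{W(f_+,\overline{f_-})}{2i\lambda}=O_*(\lambda^{-1}).
\]
Since $|T|\le1$, both $T-1$ and $\rho_+$ are $O_*(\lambda^{-1})$. By
\eqref{eq:sides} and its reflection, $\psi_\pm-e^{\pm i\lambda\xi}$ has the form
\eqref{eq:match} with $A=\Lambda^{-1}$. This gives \eqref{eq:Ehigh}.
\end{proof}

\section{The oscillatory integral estimates for all $d$ and $n$}\label{sec:osc}

\noindent Fix an even $\chi\in C_c^\infty((-1,1))$ which equals $1$ on
$[-\frac12,\frac12]$, and put $\beta(\lambda)=\chi(\lambda/2)-\chi(\lambda)$. From
here on $\Lambda$ runs over $2^\Z$. Since $\ker\calH=\{0\}$, the series
$\sum_\Lambda\beta(\sqrt\calH/\Lambda)$ converges strongly to the identity. It is
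therefore enough to add up pointwise bounds for the dyadic pieces.

Let $a=O_*(1)$ on $I_\Lambda$. The function $\beta(s)a(\Lambda s)$, $s>0$, is
supported in $[\frac12,2]$, and each of its derivatives is bounded uniformly in
$\Lambda$. Substituting $\lambda=\Lambda s$ and integrating by parts, we obtain
for every $N$ and all $p\in\R$
\begin{equation}\label{eq:lin}
\Big|\int_0^\infty e^{i\lambda p}\beta(\lambda/\Lambda)a(\lambda)\,d\lambda\Big|
\les\Lambda\la\Lambda p\ra^{-N}.
\end{equation}
Similarly, for $t>0$,
\begin{equation}\label{eq:quad}
\Big|\int_0^\infty e^{i\lambda p-it\lambda^2}\beta(\lambda/\Lambda)a(\lambda)\,
d\lambda\Big|\les
\begin{cases}
t^{-\frac12}&\text{if }\frac12t\Lambda\le|p|\le8t\Lambda,\\
\Lambda\la t\Lambda^2\ra^{-N}&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, the phase becomes $-t\Lambda^2\Phi(s)$ with $\Phi(s)=s^2-ps/(t\Lambda)$.
In the second case $|\Phi'|\ge\frac12$ on $[\frac12,2]$, and we integrate by
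parts. In the first case we use van der Corput's lemma
\cite[Chapter~VIII, \S1]{St}: if $\Phi''\ge1$, $\tau>0$ and $g\in C_c^1(\R)$, then
$|\int e^{-i\tau\Phi}g\,ds|\le C\tau^{-1/2}\|g'\|_1$.

\subsection{The Schr\"odinger evolution}

\begin{proposition}\label{prop:schr}
For all $t>0$ and $u\in L^2(\R)$,
\[
\|w^{-1}e^{-it\calH}u\|_\infty\les t^{-\alpha-\frac12}\|wu\|_1 .
\]
\end{proposition}

\begin{proof}
Divide the kernel of $e^{-it\calH}\beta(\sqrt\calH/\Lambda)$ by $w(\xi)w(\eta)$,
insert \eqref{eq:Eall}, and fix one of the four values of $p$. At most five
values of $\Lambda$ fall under the first case of \eqref{eq:quad}. For these
$\Lambda|p|\asymp t\Lambda^2$, so each contributes at most a constant times
\[
t^{-\frac12}\Lambda^{2\alpha}(t\Lambda^2)^{-\alpha}=t^{-\alpha-\frac12}.
\]
The remaining values contribute at most a constant times
\[
\sum_\Lambda\Lambda^{2\alpha+1}\la t\Lambda^2\ra^{-\alpha-1}
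\les t^{-\alpha-\frac12}.\qedhere
\]
\end{proof}

\subsection{The wave evolution}

Here we isolate the one term which the $W^{1,1}$ norm does not control. For
$u\in L^2$, the integral \eqref{eq:K} is understood as a principal value.

\begin{proposition}\label{prop:wave}
Let $wu\in L^1\cap L^\infty$. For all real $t\ne0$,
\begin{equation}\label{eq:wave}
e^{it\sqrt\calH}u=\frac i2\big[\calK u(\cdot+t)-\calK u(\cdot-t)\big]+G_t,
\end{equation}
where $\|w^{-1}G_t\|_\infty\les|t|^{-\alpha}\big(\|wu\|_1+\|wu\|_\infty\big)$.
\end{proposition}

\begin{proof}
Let $D=-i\partial_\xi$, and set
$S_\Lambda=e^{it\sqrt\calH}\beta(\sqrt\calH/\Lambda)$ and
$S_\Lambda^0=e^{it|D|}\beta(D/\Lambda)$. Then
\[
e^{it\sqrt\calH}=\sum_{\Lambda<1}S_\Lambda
+\sum_{\Lambda\ge1}(S_\Lambda-S_\Lambda^0)+e^{it|D|}(1-\chi(D)).
\]

\smallskip
\underline{Low frequencies.} By \eqref{eq:Eall} and \eqref{eq:lin},
\[
\frac{|S_\Lambda(\xi,\eta)|}{w(\xi)w(\eta)}
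\les\sum_p\Lambda^{2\alpha+1}\la\Lambda p\ra^{-\alpha}\la\Lambda(t+p)\ra^{-\alpha}
\les\Lambda^{\alpha+1}|t|^{-\alpha}.
\]
This is summable over $\Lambda<1$, and contributes $O(|t|^{-\alpha}\|wu\|_1)$ to
$w^{-1}G_t$.

\smallskip
\underline{High frequencies.} For $\Lambda\ge1$ we have
$|t|^\alpha\les w(\xi)w(\eta)\la\Lambda(t+p)\ra^\alpha$. By \eqref{eq:Ehigh} and
\eqref{eq:lin},
\[
|(S_\Lambda-S_\Lambda^0)(\xi,\eta)|\les\sum_p\la\Lambda(t+p)\ra^{-\alpha-2}
\les|t|^{-\alpha}w(\xi)w(\eta)\sum_p\la\Lambda(t+p)\ra^{-2}.
\]
The integral of the last sum in $\eta$ is $O(\Lambda^{-1})$. This is summable
over $\Lambda\ge1$, and contributes $O(|t|^{-\alpha}\|wu\|_\infty)$ to
$w^{-1}G_t$.

\smallskip
\underline{The free term.} Let $P_\pm$ be the Fourier multiplier with symbol
$\frac12(1\pm\operatorname{sgn}\lambda)(1-\chi(\lambda))$, so that
\[
e^{it|D|}(1-\chi(D))u=(P_+u)(\cdot+t)+(P_-u)(\cdot-t).
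\]
The convolution kernel of $P_\pm$ differs from
$\frac12\delta_0\pm\frac i{2\pi}\,\mathrm{p.v.}\frac1s$ by a bounded function. It
decays rapidly for $|s|\ge1$, since the derivative of the symbol lies in
$C_c^\infty$. Thus
\[
P_\pm u=\pm\tfrac i2\calK u+g_\pm,\qquad g_\pm=\tfrac12u+k_\pm*u,\qquad
|k_\pm(s)|\les\la s\ra^{-\alpha-2}.
\]
In particular $\|wg_\pm\|_\infty\les\|wu\|_\infty$. Finally,
$|t|^\alpha\les w(\xi)w(\xi\pm t)$, so every function $g$ satisfies
\begin{equation}\label{eq:shift}
\|w^{-1}g(\cdot\pm t)\|_\infty\les|t|^{-\alpha}\|wg\|_\infty .
\end{equation}
Hence the terms $g_\pm(\cdot\pm t)$ can be included in $G_t$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $w=r^{d/2}$, $\alpha=d/2$ and $u=wf$. We use \eqref{eq:reduce},
\eqref{eq:norms} and the boundedness of $Y_n$. Proposition~\ref{prop:schr} gives
\eqref{eq:schr}, first for $f\in L^1\cap L^2$ and then by density. The bracket in
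\eqref{eq:wave} is odd in $t$, so $\cos(t\sqrt\calH)u=\frac12(G_t+G_{-t})$. This
proves \eqref{eq:cos}. Applying \eqref{eq:shift} to $g=\calK u$ in
\eqref{eq:wave} proves \eqref{eq:half}.

It remains to show that $[f]$ cannot be dropped. Fix $t>0$. For $0<\eps<1$,
choose a smooth $u_\eps$ which is supported in $[0,2]$, equals $1$ on $[\eps,1]$,
and is monotone on $[0,\eps]$ and on $[1,2]$. Then $f_\eps=u_\eps/w$ satisfies
$\|f_\eps\|_{L^1(\calM)}+\|f_\eps'\|_{L^1(\calM)}\les1$, so the corresponding
functions $w^{-1}G_{\pm t}$ are bounded uniformly in $\eps$. On the other hand,
\eqref{eq:K} gives
\[
\pi|\calK u_\eps(0)|\ge\log\frac1\eps,\qquad
\pi|\calK u_\eps(-2t)|\le\frac1{2t}.
\]
The bracket in \eqref{eq:wave}, at either of the times $\pm t$, is thus a
continuous function whose modulus at $\xi=-t$ tends to infinity as $\eps\to0$.
Therefore
$\|e^{\pm it\sqrt{-\Delta_\calM}}\,Y_nf_\eps\|_{L^\infty(\calM)}\to\infty$.
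\qed

\begin{remark}\label{rem:extra}
H\"older's inequality in \eqref{eq:K} gives $[f]\le C_\kappa\|wu'\|_{L^\kappa(\R)}$
for every $1<\kappa\le\infty$. So the half-wave estimate as stated in \cite{SSS1}
is the forbidden endpoint $\kappa=1$. Taking $\kappa=\infty$ and using
\eqref{eq:norms} for $f$ and $f'$, we see that \eqref{eq:half} also holds with
$\|f''\|_{L^1(\calM)}$ in place of $[f]$.
\end{remark}

\begin{remark}
The accelerated local decay of \cite{SSS2} follows from another choice of $w$.
Let $\mu_n>0$, $\nu=(2\mu_n^2+(d-1)^2/4)^{1/2}$ and $\sigma_n=\nu-\frac{d-1}2$.
Solve $(r^dv')'=\mu_n^2r^{d-2}v$ with $v(0)=1$ and $v'(0)=0$. Then $v\ge1$ and
$\calH(r^{d/2}v)=0$. By \eqref{eq:H} and Definition~\ref{def:cones},
$V=(\nu^2-\frac14)\xi^{-2}+O(|\xi|^{-3})$. At either end, the substitution
$u=|\xi|^{1/2}g(s)$, $s=\log|\xi|$, turns $\calH u=0$ into
$\partial_s^2g=(\nu^2+O(e^{-s}))g$. As the error is integrable, this equation has
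solutions asymptotic to $e^{\pm\nu s}$, see \cite[Chapter~3, \S8]{CL}. Since
$v\ge1$, the function $r^{d/2}v$ is not a multiple of the smaller one. Hence
$v\asymp\la\xi\ra^{\sigma_n}$.

For $0\le\sigma\le\sigma_n$ put $w=r^{d/2}v^{\sigma/\sigma_n}$. The quantity
$w''/w=(\log w)''+((\log w)')^2$ is convex in $\sigma$, and it is at most $V$ at
both endpoints. So \eqref{eq:hyp} holds with $\alpha=\frac d2+\sigma$. Now apply
Propositions~\ref{prop:schr} and~\ref{prop:wave} to $u=r^{d/2}f$. The three
estimates of Theorem~\ref{thm:main} gain a factor $t^{-\sigma}$ when the weight
$\la x\ra^{-\sigma}$ is inserted in the norm on the left, and $\la x\ra^\sigma$ in
each norm on the right.
\end{remark}

\end{document}
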